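\documentclass[11pt]{article}
\usepackage{jheppub,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Mp}{M_{\rm Pl}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\nn}{\nonumber}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}:}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{On stable self-acceleration in scale-free bigravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We present a scale-free model of bigravity with self-accelerating solutions that have neither ghost nor gradient instabilities at any time. As in the model of Cusin, Khosravi and Noller, the mass parameter is a scalar field. Here, however, its kinetic term is logarithmic and is built with the second metric. We first show that a canonical kinetic term lowers the flat-space strong coupling scale to the graviton mass, whereas the logarithmic one restores $\Lambda_3$. We then derive the short-wavelength quadratic action on cosmological backgrounds in closed form. Finally we prove stability along complete histories, from radiation domination to eternal acceleration, for an open set of couplings and initial data. Matter is minimally coupled, and no cosmological constant, extra mass scale or tuned coupling is needed. A limiting case gives stable self-accelerating solutions of ordinary bigravity with one free scalar.}

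\begin{document}
\maketitle

\section{Introduction}

In ghost-free bigravity \cite{dRGT,HR} the interaction between the two metrics can accelerate the universe without a cosmological constant. This requires a graviton mass $m$ not far above $H_0$, and two problems follow. The strong coupling scale $\Lambda_3=(m^2\Mp)^{1/3}$ is low, and linear perturbations are unstable when $H\gg m$. With matter coupled to one metric, every physical cosmological solution that is not equivalent to $\Lambda$CDM passes through an era with a gradient instability or a Higuchi ghost \cite{CCP12,Konnig}. Adding a fluid with equation of state $w_f<1$ to the second metric does not remove the early instability \cite{CCP14}.

Cusin, Khravi and Noller \cite{CKN} replaced $m$ by a canonical scalar field $\Phi$, so that $\Mp$ is the only scale in the action. They argued that the strong coupling scale then runs as $(\Phi^2\Mp)^{1/3}$. They also found that late-time acceleration needs either a new mass scale or a tuning of the potential to relative accuracy $H_0^2/\Mp^2$. Whether a scale-free model can avoid both the gradient instability and the Higuchi ghost was left open.

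Several other approaches to the instability are known. It can be moved to earlier times by making the graviton heavy \cite{DGMTT,Akrami,KGK}, it may be cured non-linearly \cite{AMN}, or the offending mode can be removed by giving up Lorentz invariance \cite{MTBG}. Closest to the present work is chameleon bigravity \cite{DMU}, where the mass depends exponentially on a scalar that couples conformally to matter. A stable history of that theory was found numerically in \cite{DMOW}. Its acceleration is driven by a cosmological constant, and the mass required by local tests is too large for self-acceleration \cite{DMU}.

In this paper we show that self-acceleration, scale-freeness and linear stability at all times are compatible. We change the scalar sector of \cite{CKN} in two ways. First, the kinetic term is $\Mp^2(\partial\ln\Phi)^2$. The mass is then exponential in the canonical field, an idea we take from \cite{QD,DMU}. This repairs the strong coupling scale and removes the tuning. Second, the kinetic term is built with the metric that does not couple to matter. At early times it dominates that sector and acts as a fluid with $w_f=1$. This is the value at which the unstable term found in \cite{CCP14} vanishes, and it was left undecided there. We show that a rolling $\Phi$ or a negative $\beta_4$ decides the sign in favour of stability, and that the resulting solutions stay stable all the way to an accelerating attractor. To our knowledge these are the first self-accelerating histories with this property in a Lorentz-invariant bigravity theory with minimally coupled matter.

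\medskip\noindent{\it Outline}: Section \ref{sec-model} defines the theory and section \ref{sec-int} finds its strong coupling scale around flat space. The quadratic action for cosmological perturbations is derived in section \ref{sec-quad}. Section \ref{sec-DE} contains the main result and its proof, and section \ref{sec-concl} summarises the results and their limits. The expansion of the potential is given in appendix \ref{app}.

\medskip\noindent{\it Notation and conventions}: The signature is $(-,+,+,+)$ and $\Mp$ is the reduced Planck mass, which is set to one in all cosmological equations. A dot denotes $d/dt$, with $t$ the cosmic time of $g_{\mu\nu}$, and a prime denotes $d/d\ln a$. A subscript $x$ denotes $\partial_x$. We call a background \emph{stable} if all its short-wavelength modes have positive kinetic terms and positive squared speeds, apart from the vanishing speed of dust.

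\section{Scale-free bigravity with a hidden scalar}\label{sec-model}

\subsection{Formulation of the theory}

\head{The action}
We consider
\begin{align}
\mathcal S&=\frac{\Mp^2}{2}\int d^4x\sqrt{-g}\,R[g]
+\frac{\Mp^2}{2}\int d^4x\sqrt{-f}\,\Big(R[f]-f^{\mu\nu}\partial_\mu\varphi\,\partial_\nu\varphi\Big)\nn\\
&\quad-\frac{\Mp^2}{2}\int d^4x\sqrt{-g}\;\Phi^2\sum_{n=0}^4\beta_n\,e_n\Big(\sqrt{g^{-1}f}\Big)+\mathcal S_m[g]\,,
\label{action}
\end{align}
where the $e_n$ are the elementary symmetric polynomials and
\be
\Phi^2=\Phi_0^2\,e^{-\lambda\varphi}\,,\qquad \lambda\equiv\sqrt{3/2}\;\kappa\,.
\ee
For $\kappa>0$ the constant $\Phi_0$ is removed by a shift of $\varphi$, and the kinetic term equals $-\frac{4\Mp^2}{3\kappa^2}(\partial\ln\Phi)^2$. The parameters are then $\Mp$ and the six numbers $\beta_n,\kappa$. For $\kappa=0$ we have ordinary bigravity with a free scalar coupled to $f_{\mu\nu}$.

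\head{Scale-freeness}
Under the constant rescaling $(g,f,\Phi)\to(\sigma^2g,\sigma^2f,\Phi/\sigma)$ every gravitational term in \eqref{action} is multiplied by $\sigma^2$. This is therefore a symmetry of the field equations, also in the presence of dust and radiation, and $H_0$ is an integration constant. A general scalar Lagrangian $-\frac12\mathcal Z(\Phi)(\partial\Phi)^2-W(\Phi)$ respects this symmetry only if $\mathcal Z\propto\Phi^{-2}$ and $W\propto\Phi^2$. Such a potential is already contained in $\beta_0$ or $\beta_4$.

\head{Degrees of freedom}
The constraints that remove the Boulware-Deser ghost \cite{HR} survive when the coefficients of the potential depend on an undifferentiated scalar \cite{HPZ,HZZ}, and when each metric has its own minimally coupled fields \cite{YDT}. Besides matter there are thus four tensor, two vector and two scalar modes.

\subsection{Background equations}

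We take
\be
ds_g^2=-dt^2+a^2d\vec x^{\,2}\,,\qquad ds_f^2=-N^2dt^2+b^2d\vec x^{\,2}\,,
\ee
and define $r=b/a$, $c=N/r$, $H=\dot a/a$, $H_f=\dot b/(Nb)$ and $v=\dot\varphi/N$. With $\mu_n\equiv\frac12\beta_n\Phi^2$ it is convenient to introduce
\be
X_j=\mu_ja^2+2\mu_{j+1}ab+\mu_{j+2}b^2\,,\qquad U_g=aX_0+bX_1\,,\qquad U_f=aX_1+bX_2\,.
\ee
These satisfy $\partial_aU_g=3X_0$, $\partial_bU_g=\partial_aU_f=3X_1$ and $\partial_bX_0=\partial_aX_1$. The potential contributes $-U_g-NU_f$ to the Lagrangian, and the field equations are
\begin{align}
3H^2&=\rho_m+\frac{U_g}{a^3}\,,& -2\dot H&=\rho_m+p_m+(1-c)\frac{bX_1}{a^3}\,,\label{Fg}\\
3H_f^2&=\frac{v^2}{2}+\frac{U_f}{b^3}\,,& -\frac{2\dot H_f}{N}&=v^2+\Big(1-\frac1c\Big)\frac{aX_1}{b^3}\,,\label{Ff}
\end{align}
\be
\frac{\dot v}{N}+3H_fv=\frac{\lambda}{b^3}\Big(U_f+\frac{U_g}{N}\Big)\,.\label{KG}
\ee
Since matter is conserved, they imply the Bianchi constraint
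\be
3X_1\,(bH_f-aH)=\lambda\,v\,U_g\,.\label{Bianchi}
\ee

\section{Strong coupling scales}\label{sec-int}

To see why the form of the kinetic term matters, we allow a general $\mathcal Z(\Phi)$ in this section. We use the setting of \cite{CKN}. The background is $g=f=\eta$, $\Phi=\phi_0$, with the tadpole conditions $\beta_0+3\beta_1+3\beta_2+\beta_3=\beta_1+3\beta_2+3\beta_3+\beta_4=0$. The graviton mass is $m^2=(\beta_1+2\beta_2+\beta_3)\phi_0^2$. The canonical fluctuation $\chi$ of the scalar is given by
\be
\Phi=\phi_0\,(1+\chi/F+\dots)\,,\qquad F\equiv\phi_0\sqrt{\mathcal Z(\phi_0)}\,.
\ee
Thus $F=\phi_0$ in \cite{CKN}, while $F=\sqrt{8/3}\,\Mp/\kappa$ in \eqref{action}.

\head{Scalar exchange}
Let $\Mp\to\infty$ at fixed $m$ and $F$. The canonical massive spin-2 field $\gamma_{\mu\nu}$ then interacts only through its Fierz-Pauli term, which contains the cubic vertex
\be
\LL_3=-\frac{m^2}{F}\,\chi\,\big(\gamma_{\mu\nu}\gamma^{\mu\nu}-\gamma^2\big)\,.
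\ee
The tree amplitude for $\gamma\gamma\to\gamma\gamma$ is the sum of three $\chi$ exchanges. At high energy the helicity-0 polarisation is $\epsilon_{\mu\nu}\simeq\sqrt{2/3}\,p_\mu p_\nu/m^2$, so that $\epsilon_1\!\cdot\epsilon_2\simeq s^2/(6m^4)$. At fixed angle we obtain
\be
\mathcal A=-\frac{4m^4}{F^2}\left[\frac{(\epsilon_1\!\cdot\epsilon_2)(\epsilon_3\!\cdot\epsilon_4)}{s}+\text{crossed}\right]
\simeq-\frac{s^3+t^3+u^3}{9m^4F^2}=-\frac{stu}{3m^4F^2}\,.\label{amp}
\ee
Perturbative unitarity is lost at $\sqrt s\sim(m^2F)^{1/3}$. At finite $\Mp$ the remaining diagrams are those of standard bigravity. They grow at most as $s^3/(m^4\Mp^2)$ and cannot cancel \eqref{amp} when $F\ll\Mp$. (For a general study of scalar exchange in massive spin-2 scattering see \cite{BHR}.)

For a canonical $\Phi$ and $\beta_n=\mathcal O(1)$ the strong coupling scale is therefore of order $\phi_0\sim m$, far below $(\phi_0^2\Mp)^{1/3}$. The responsible vertex does appear in \cite{CKN}, where it is argued to be harmless because $\Phi-\phi_0$ can be made small by a new choice of $\phi_0$. That argument does not apply to \eqref{amp}, in which the scalar is virtual.

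\head{Recovering $\Lambda_3$}
Now let $F\gtrsim\Mp$, and introduce St\"uckelberg fields $A_\mu$ and $\pi$ \cite{AGS} through $g_{\mu\nu}$. With $\gamma$ standing for either tensor, a generic vertex of the potential is
\be
m^2\Mp^2\Big(\frac{\gamma}{\Mp}\Big)^i\Big(\frac{\chi}{F}\Big)^j\Big(\frac{\partial A}{m\Mp}\Big)^l\Big(\frac{\partial^2\pi}{m^2\Mp}\Big)^n\,.
\ee
In units of $\Lambda_3$ its coefficient is $(m/\Lambda_3)^{2(i+j)+l-2}(\Mp/F)^j$. Only terms with $i=j=0$ and $l\le1$ could enter below $\Lambda_3$, and these are total derivatives \cite{dRGT}. For $\kappa\lesssim1$ the theory \eqref{action} thus has no interactions below the field-dependent scale $\Lambda_3\sim(\phi_0^2\Mp)^{1/3}$.

\section{Quadratic action on cosmological backgrounds}\label{sec-quad}

In this section the $\beta_n$ are arbitrary, and we assume $c>0$ and $X_1\neq0$. We use the abbreviations
\be
\Gamma=\partial_bX_0+N\partial_bX_1\,,\qquad D=(aH-bH_f)\,\partial_aX_1+\lambda vX_0\,,\qquad E=\dot aX_1+aD\,.
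\ee

\subsection{Tensor and vector modes}

These sectors do not contain $\delta\varphi$, and the kinetic term of $\varphi$ enters only through the background equations. Their quadratic actions are therefore those of \cite{DGMTT,DMOW}. The two tensors have speeds $1$ and $c$. The speed of the vector and the common mass of the massive modes are
\be
c_V^2=\frac{(1+c)\,a\Gamma}{4X_1}\,,\qquad m_T^2=\frac{(c+r^2)\,\Gamma}{2b}\,.
\ee
Both sectors are stable, with $m_T^2>0$, provided that
\be
c>0\,,\qquad X_1>0\,,\qquad\Gamma>0\,.\label{TV}
\ee

\subsection{Scalar modes}

\head{The field content}
We give $g_{\mu\nu}$ its own coordinates $Y^\mu(x)$, in the spirit of the St\"uckelberg analysis of \cite{FT}. Each metric then has its own gauge freedom, and we put both in Newtonian gauge:
\begin{align}
ds_f^2&=-N^2e^{2A_f}dt^2+b^2e^{-2\Psi_f}d\vec x^{\,2}\,,\nn\\
ds_g^2&=-e^{2A_g}(dY^0)^2+a(Y^0)^2e^{-2\Psi_g}d\vec Y^2\,.\label{gauge}
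\end{align}
At non-zero wavenumber this fixes the gauge completely, so it may be imposed in the action \cite{MST}. It suffices to consider perturbations that depend on $t$ and $x\equiv x^1$, and we write
\be
Y^0=t+T\,,\qquad Y^1=x+\pi_x\,,\qquad NT=Z-ab\,\dot\pi\,.
\ee
The last relation trades $T$ for $Z$. Short-wavelength modes are governed by the terms with at least two derivatives acting on $\pi,Z,A_{g,f},\Psi_{g,f}$ and $\delta\varphi$. The symbol $\simeq$ denotes equality of these terms up to total derivatives.

A fluid with non-zero sound speed can be described by a $k$-essence field. Its perturbation mixes with $A_g$ and $\Psi_g$ only through terms with one derivative, so it decouples at this order and propagates as in general relativity. Dust is treated in section \ref{sec-sys}.

\head{The quadratic action}
The Einstein-Hilbert and scalar kinetic terms take their standard form,
\begin{align}
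\LL_{\rm kin}\simeq{}&-3a^3\dot\Psi_g^2+a\big(\Psi_{g,x}^2-2A_{g,x}\Psi_{g,x}\big)
-\frac{3b^3}{N}\dot\Psi_f^2+Nb\big(\Psi_{f,x}^2-2A_{f,x}\Psi_{f,x}\big)\nn\\
&+\frac{b^3}{2N}\delta\dot\varphi^2-\frac{Nb}{2}\delta\varphi_x^2\,.\label{Lkin}
\end{align}
The potential is expanded in appendix \ref{app}, with the result
\begin{align}
\LL_V\simeq{}&\frac{X_1Z_x^2}{2b(1+c)}-NE\,T\pi_{xx}-\frac32N\big(X_1\ddot a+\dot aD\big)T^2
-bX_1\,\pi_{xx}\,(cA_f-A_g)\nn\\
&-3bX_1\dot T\,(c\Psi_g-\Psi_f)-ab\,\Gamma\,\pi_{xx}\,(\Psi_g-\Psi_f)
+\lambda\,\delta\varphi\big[U_g\dot T+(aX_0+cbX_1)\pi_{xx}\big]\,.\label{LV}
\end{align}

\head{Solving the constraints}
The lapse perturbations $A_f$ and $A_g$ impose
\be
\Psi_f=\dot a^2P\,\pi\,,\qquad\Psi_g=-\dot a^2Q\,\pi\,,\qquad\text{where}\quad P\equiv\frac{X_1}{2r\dot a^2}\,,\quad Q\equiv r^2P\,.\label{PQ}
\ee
The second term of \eqref{LV} equals $EZ_x\pi_x+\frac12\frac{d}{dt}(abE)\,\pi_x^2$ up to a total derivative. In all other terms $T$ may be replaced by $-ab\dot\pi/N$. Varying $Z$ then gives $Z=-b(1+c)E\pi/X_1$. We are left with the two modes expected from section \ref{sec-model}. For $q^I=(\pi,\delta\varphi)$,
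\be
\LL\simeq\tfrac12K_{IJ}\,\dot q^I\dot q^J-\tfrac12G_{IJ}\,q^I_xq^J_x\,,
\ee
with
\begin{align}
K_{\pi\pi}&=\frac{3a^2b}{c}\Big[X_1\dot a^2(P+cQ)-a\big(X_1\ddot a+\dot aD\big)\Big]\,,\nn\\
G_{\pi\pi}&=\dot a^2\Big[2ab\,\Gamma(P+Q)-bX_1(cP+Q)\Big]-\frac{d}{dt}(abE)+\frac{b(1+c)E^2}{X_1}\,,\label{KGmat}\\
K_{\pi\varphi}&=\frac{\lambda a^2U_g}{c}\,,\qquad K_{\varphi\varphi}=\frac{ab^2}{c}\,,\qquad
G_{\pi\varphi}=\lambda(aX_0+cbX_1)\,,\qquad G_{\varphi\varphi}=\frac{cb^2}{a}\,.\nn
\end{align}
The scalar sector is stable if and only if $K$ and $G$ are positive definite.

\head{Known limits}
Equation \eqref{KGmat} reproduces three results obtained by other methods. In the first two, $w$ is the equation of state of matter.
\begin{itemize}
\item For $\lambda=v=0$ and $\beta_1$ dominant at $r\to0$, one has $P=3/2$, $Q\to0$ and $c=4+3w$. Then $a^2G_{\pi\pi}/K_{\pi\pi}=-(1+2w)$, the instability in eq.~(4.9) of \cite{CCP14}.
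\item For $\lambda=0$ and $P,Q\to0$, $G_{\pi\pi}$ is proportional to $1+3w-2a\Gamma/X_1$, as in eq.~(4.14) of \cite{CCP14}.
\item On de Sitter space with $v=\rho_m=0$ and $X_1>0$, $\det K>0$ becomes $m_T^2(m_T^2-2H^2)>6\lambda^2H^4(1+r^2)/r^4$. Exchanging the two metrics, $r\to1/r$, gives eq.~(31) of \cite{DMU}.
\end{itemize}
A canonical $\Phi$ has the local slope $|\lambda|=2\Mp/\Phi$. The last bound therefore also shows that the tuned de Sitter phase of \cite{CKN}, with $\Phi\sim H_0$ and $r,\beta_n=\mathcal O(1)$, has a ghost.

\section{A stable scale-free model of dark energy}\label{sec-DE}

We now take $\beta_0=\beta_1=\beta_2=0$ and $\beta_3>0>\beta_4$. The first three conditions will be relaxed in section \ref{sec-open}. There is no cosmological term for $g_{\mu\nu}$ and the one for $f_{\mu\nu}$ is negative, so any acceleration is due to the interaction between the metrics.

\subsection{Background evolution and stability conditions}\label{sec-sys}

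\head{An autonomous system}
As for exponential quintessence \cite{CLW}, scale-freeness lets us use dimensionless variables. We define
\be
r_*=\frac{3\beta_3}{|\beta_4|}\,,\qquad y=\frac{r}{r_*}\,,\qquad\xi=\frac{rv}{\sqrt6H}\,,\qquad h=\frac{rH_f}{H}\,.
\ee
With $\mu\equiv\mu_3$ we have $X_0=0$, $X_1=\mu b^2$, $U_g=\mu b^3$ and $U_f=3\mu ab^2(1-y)$. The dark energy density is $\mu r^3$, so that $Q=\frac32\Omega_{\rm DE}$ and $P=Q/(r_*y)^2$. Matter consists of dust and radiation, with $\Omega_d+\Omega_r+\Omega_{\rm DE}=1$.

The Bianchi constraint \eqref{Bianchi} and the Friedmann equation in \eqref{Ff} become
\be
h=1+\kappa\xi\,,\qquad\Delta\equiv\xi^2-h^2=2P(y-1)\,.\label{con}
\ee
Equation \eqref{Fg} gives $\varepsilon\equiv-H'/H=\frac12(3+\Omega_r)-cQ$. By definition $(\ln r)'=ch-1$ and $(\ln\mu)'=-3\kappa c\xi$, so the dark energy has
\be
w_{\rm DE}=-c\,,
\ee
and
\begin{align}
y'&=y\,(ch-1)\,,& Q'&=Q\,\big[\Omega_r+c(3-2Q)\big]\,,\nn\\
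\Omega_r'&=\Omega_r\,(\Omega_r-1-2cQ)\,,& P'&=P\,\big[2+\Omega_r+c(1-2Q-2\kappa\xi)\big]\,.\label{flow}
\end{align}
The scalar equation \eqref{KG} and the second equation in \eqref{Ff} read
\begin{align}
\xi'&=\xi\,(\varepsilon-1-2ch)+\kappa\big(P-\tfrac32c\Delta\big)\,,\label{xi}\\
h'&=h\,(\varepsilon-1+ch)-3c\,\xi^2-(c-1)P\,.
\end{align}
Requiring $h'=\kappa\xi'$ determines the lapse:
\be
c=\frac{\NN}{\WW}\,,\qquad\NN=\bar P+\tfrac12(1+\Omega_r)\,,\qquad\WW=P+Q+2h+\omega\Delta\,,\label{lapse}
\ee
where $\bar P\equiv(1-\kappa^2)P$ and $\omega\equiv3-\frac32\kappa^2$. The second constraint in \eqref{con} is then preserved as well, since both of its sides have the derivative $\Delta(2\varepsilon-2+3c-ch)+2P(ch-1)$. Any solution of this system with $0<c<\infty$ therefore solves all the field equations.

\head{Stability conditions}
We have $\Gamma=2cX_1/a$, so \eqref{TV} holds whenever $c>0$. Also $D=0$ and $(\ln abE)'=3c+2-\varepsilon$. The ratios $K_{\pi\varphi}/K_{\varphi\varphi}$ and $G_{\pi\varphi}/G_{\varphi\varphi}$ both equal $\lambda\mu ab$, so the single shift $\zeta=\delta\varphi+\lambda\mu ab\,\pi$ diagonalises both matrices in \eqref{KGmat}:
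\be
\LL\simeq\frac{ab^2}{2c}\Big(\dot\zeta^2-\frac{c^2}{a^2}\zeta_x^2\Big)
+\frac{\mu a^4b^3H^2}{2}\Big(3\WW\,\dot\pi^2-\frac{\GG}{a^2}\,\pi_x^2\Big)\,,\label{Ldiag}
\ee
where
\be
\GG=c\,(3\bar P+3Q-2)+e\,,\qquad e\equiv\tfrac12(1+\Omega_r)-Q\,.\label{Gdef}
\ee
The helicity-0 mode has squared speed $c_s^2=\GG/(3\WW)$. For $\kappa<1$ we have $\NN\ge\frac12$, so all stability conditions reduce to
\be
\WW>0\,,\qquad\GG>0\,.\label{stab}
\ee

For $\kappa=0$ the first condition reads $P+Q-1+3\xi^2>0$. At $\xi=0$ this is the generalised Higuchi bound $P+Q>1$ of \cite{FT}, which was also used in \cite{DGMTT} to select a branch. The kinetic energy of $\varphi$ relaxes it, and our solutions will have $P+Q\to0$ at early times with $\WW>2$.

\head{Dust}
In the modes \eqref{Ldiag} the induced dust contrast is of order $A_g$. It enters the constraints without derivatives and is negligible. For the slow dust mode we add $-a^3\delta\rho\,A_g$ to the Lagrangian. Then $\Psi_g=-\dot a^2Q\pi+\psi$, where $2\psi_{xx}=a^2\delta\rho$, and the gradient terms acquire $a\psi_x^2+bX_1(2c-1)\pi_x\psi_x$. Eliminating $\pi$ gives
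\be
\frac{G_{\rm eff}}{G_N}=1+\frac{Q\,(2c-1)^2}{\GG}\,.\label{Geff}
\ee
When $\GG>0$, dust thus shows only Jeans growth, at a rate independent of the wavenumber.

\subsection{From radiation domination to late-time acceleration}\label{sec-main}

\head{Main result}
{\it Let $0<r_*\le\frac13$ and $0\le\kappa\le\frac12r_*$. Consider a solution with $\Omega_r>0$ that at some time $t_1$ has $y=\frac{11}{10}$, $\xi>0$ and
\be
P\ge2\,,\qquad Q\le\tfrac12\,,\qquad Q^2\le2Q\,\Omega_r+\kappa(1-2Q)\,.\label{data}
\ee
Then:
\begin{enumerate}
\item The solution exists and is stable for all $0<a<\infty$, and $\Omega_{\rm DE}$ increases monotonically from $0$ to $1$.
\item As $a\to0$, $\Omega_r\to1$, $c\to\frac12(1-\kappa)$ and $c_s^2\to\frac16\kappa(1-\kappa)$.
\item As $a\to\infty$, it tends to an accelerating fixed point, which is independent of the data and has
\be
0\le1+w_{\rm DE}\le\frac{2\kappa^2}{3r_*^2}\le\frac16\,.\label{wbound}
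\ee
\end{enumerate}}

Up to rescalings, the solutions are labelled by the values of $Q$ and $\Omega_r$ at $t_1$. The conditions \eqref{data} always contain an open set of these, because $P=2$ corresponds to $Q<0.27$ and the last inequality holds for $\Omega_r\ge Q/2$. As an example take
\be
\beta_4=-12\beta_3\,,\qquad\kappa=\tfrac18\,.
\ee
Then \eqref{data} holds for $0.152\le Q\le0.25$ and any $\Omega_r$. Taking $\Omega_r(t_1)$ small gives a matter era as long as desired.

We prove the result by showing that the surface $y=\frac{11}{10}$ is crossed only once, and then treating its two sides separately.

\head{A one-way surface}
Note that $\kappa\le\frac16$ and $2.95<\omega\le3$. For $\xi\ge0$, eq.~\eqref{con} gives $\xi\le1+\kappa\xi+\sqrt{\Delta_+}$, where the subscript $+$ denotes the positive part. Since $Q\le\frac32$, we also have $\Delta_+\le3(y-1)_+/(r_*y)^2$. Hence
\be
\kappa\xi\le\frac15+\frac35\,\frac{\sqrt{3(y-1)_+}}{y}\le
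\begin{cases}\frac12\,,&y\le\frac{11}{10}\,,\\[2pt] 5(y-1)\,,&y\ge\frac{11}{10}\,.\end{cases}\label{xibound}
\ee
From \eqref{lapse},
\be
\WW\,(1-ch)=P\big[1-(1-\kappa^2)h+2\omega(y-1)\big]+Q+\tfrac12h\,(3-\Omega_r)\,.
\ee
For $y\ge\frac{11}{10}$ the square bracket is at least $2\omega(y-1)-\kappa\xi>0$, and $\WW>2$ because $\Delta>0$. Therefore
\be
y'<0\qquad\text{whenever}\quad y\ge\tfrac{11}{10}\,,\quad\xi>0\,.\label{oneway}
\ee

\head{Early times}
While $y>1$ we have $\Delta>0$, so $\xi$ cannot vanish. By \eqref{oneway}, the solution thus has $y>\frac{11}{10}$ and $\xi>h\ge1$ for all $t<t_1$. In particular $\WW>2$ and $c>0$. By \eqref{flow}, $Q$ increases with time and $(\ln\Omega_r/Q)'=-1-3c<0$. The last condition in \eqref{data} can be written as
\be
1\le\frac{2\Omega_r}{Q}+\kappa\,\frac{1-2Q}{Q^2}\,.
\ee
Neither term on the right decreases towards the past, so this condition and $Q\le\frac12$ hold for all $t\le t_1$.

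Combining \eqref{lapse} and \eqref{Gdef} gives the identity
\be
\WW\,\GG=3\bar P^2+2\bar P(Q+\Omega_r)+2Q\,\Omega_r-Q^2+e\,\big(\kappa^2P+2\kappa\xi+\omega\Delta\big)\,.\label{key}
\ee
Here $e\ge\frac12-Q\ge0$, and the last bracket exceeds $2\kappa$. Hence
\be
\WW\,\GG\ge3\bar P^2+2Q\,\Omega_r+\kappa(1-2Q)-Q^2>0\,,
\ee
which proves \eqref{stab} for $t\le t_1$. The last bracket of \eqref{key} displays the mechanism. The term $2\kappa\xi$ comes from the rolling of $\Phi$, and $\Delta$ is positive because $\beta_4<0$.

To see that the solution extends to $a\to0$, use the coordinates $(Q,1/y,\Omega_r)$, which stay in the compact set $[0,\frac12]\times[0,\frac{10}{11}]\times[0,1]$. There $P$ and $\Delta$ are polynomials, $\xi$ is the smooth positive root of \eqref{con}, and $\WW\ge2$. The flow is therefore smooth, and $c$ is bounded away from zero. It follows from \eqref{flow} that $Q\to0$, and with it $P$ and $\Delta$. Since $\Omega_d/\Omega_r\propto a$, also $\Omega_r\to1$. Then
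\be
\xi,h\to\frac1{1-\kappa}\,,\qquad\NN\to1\,,\qquad\WW\to\frac2{1-\kappa}\,,\qquad\GG\to\kappa\,,\qquad(\ln r)'\to-\frac12\,,\label{past}
\ee
which proves statement 2. Although $r$ diverges, $c$ stays positive. These solutions are thus distinct from the infinite branch of standard bigravity, which has $c<0$ at early times \cite{CCP14,Konnig}.

\head{Late times}
Let $\mathcal R$ be the region $\xi\ge0$, $y\le\frac{11}{10}$, $P\ge2$, which contains the data at $t_1$. Minimising $\Delta=\xi^2-(1+\kappa\xi)^2$ over $\xi$ gives
\be
\Delta\ge-\frac1{1-\kappa^2}\ge-\frac{36}{35}\,.\label{Dmin}
\ee
In $\mathcal R$ we also have $\Delta\le P/5$ and, by \eqref{xibound}, $1\le h\le\frac32$. Hence
\be
P-\tfrac{11}{10}\le\WW\le\tfrac85P+\tfrac92\,,\qquad\tfrac{35}{36}P+\tfrac12\le\NN\le P+1\,,\qquad\tfrac14\le c\le\tfrac{10}3\,.\label{cb}
\ee
So $\WW>0$. Since $3\bar P-2>3$, eq.~\eqref{Gdef} gives
\be
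\GG\ge\tfrac14(3+3Q)+\tfrac12-Q\ge\tfrac78\,.
\ee
Every point of $\mathcal R$ is therefore stable.

The solution cannot leave $\mathcal R$. At $y=\frac{11}{10}$ this follows from \eqref{oneway}. At $\xi=0$ we have $\Delta=-1$ and $\xi'=\kappa(P+\frac32c)$, so this boundary is crossed inwards for $\kappa>0$ and is invariant for $\kappa=0$. At $P=2$ we have $Q<0.27$ and $2\kappa\xi\le1$, so that
\be
(\ln P)'>2-\tfrac{10}{3}\times0.54>0\,.
\ee
Finally, \eqref{con} and \eqref{Dmin} give $y>0.7$, so $P$ and $\xi$ are bounded. The solution therefore exists for all later times. As $c\ge\frac14$, eq.~\eqref{flow} shows that $Q$ increases to $\frac32$. This completes the proof of statement 1.

\head{The attractor}
The limit set of the solution lies in the part of $\mathcal R$ with $Q=\frac32$ and $\Omega_r=0$. There $\Delta=3(y-1)/(r_*y)^2$ is monotonic in $y$, so this part is a compact interval with coordinate $\xi$, and $dP/d\Delta=-1/(2-y)$. On it, \eqref{xi} factorises:
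\begin{align}
\WW\,\xi'&=\big(\tfrac12\xi+\kappa P\big)\WW-\big[\xi\big(\tfrac32+2h\big)+\tfrac32\kappa\Delta\big]\NN
=-\big(P-\tfrac12\Delta\big)\,\FF\,,\nn\\
\FF&\equiv\omega\xi-\kappa\big(P+\tfrac32\big)\,,
\end{align}
as one checks by comparing powers of $P$. The prefactor $P-\frac12\Delta=P(2-y)$ is positive. Since $d\Delta/d\xi\ge-2\kappa$,
\be
\frac{d\FF}{d\xi}\ge\omega-\frac{2\kappa^2}{2-y}>0\,.
\ee
The flow maps the interval into itself, so $\FF$ has exactly one zero, and this zero is attracting. It is the only non-empty compact subset invariant in both time directions. The solution therefore converges to it.

At the fixed point $y'=0$, so $c=1/h$ and
\be
1+w_{\rm DE}=\frac{\kappa\xi}{1+\kappa\xi}\,,\qquad\kappa\xi=\frac{3\kappa^2}{2\omega r_*^2}\Big(\frac1{y^2}+r_*^2\Big)\,.
\ee
By \eqref{Dmin}, $y\ge1-\frac{12}{35}r_*^2>0.96$. Hence $\kappa\xi\le\frac23\kappa^2/r_*^2$, which proves statement 3.

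\subsection{General couplings and the constant mass limit}\label{sec-open}

\head{No tuning of couplings}
The choice $\beta_0=\beta_1=\beta_2=0$ is not essential. Fix one of the solutions above with $\kappa>0$. Its closure in the coordinates $(Q,1/r,\Omega_r,\xi)$ is compact and lies on a smooth part of the constraint surface. On this closure $c$, $\WW$ and $\GG$ are strictly positive, including at the past endpoint \eqref{past}. That endpoint is a hyperbolic source: $Q$, $1/r$ and $\Omega_d$ grow with exponents $1+3c$, $\frac12$ and $1$. The future endpoint is a hyperbolic sink, with exponents $-3c$, $-1-3c$ and $-P(2-y)\WW^{-1}d\FF/d\xi$.

For general couplings, the $\beta_n$ enter \eqref{Fg}--\eqref{Bianchi} and \eqref{KGmat} through $Q$ and the ratios $X_0/X_1$, $X_2/X_1$ and $a\,\partial_aX_1/X_1$. These ratios are rational in $1/r$ and regular at $1/r=0$. Near our solution the flow is therefore smooth in both the coordinates and the couplings. So are $c$, $a\Gamma/X_1$ and the normalised determinants
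\be
\frac{\det K}{a^4bX_1H^2K_{\varphi\varphi}}\,,\qquad\frac{\det G}{a^2bX_1H^2G_{\varphi\varphi}}\,,
\ee
which reduce to $3\WW$ and $\GG$.

Now choose small neighbourhoods of the two endpoints that trap the backward and forward flow respectively. They remain trapping under small changes of the couplings, and the solution passes between them in a finite number of e-folds. By continuity, all nearby solutions of all nearby theories are stable at all times, begin in radiation domination and end in acceleration. These properties thus hold on an open set of all six couplings and the initial data.

The tuning in \cite{CKN} arose because a canonical $\Phi$ gets a squared mass $\Mp^2\sum_n\beta_ne_n$ from the potential. With the kinetic term in \eqref{action}, the prefactor $\Mp^2$ is replaced by one of order $\kappa^2\Phi^2$, which becomes small together with $H^2$.

\head{Constant graviton mass}
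The main result includes $\kappa=0$. Ordinary bigravity with $\beta_3>0$, $\beta_4\le-9\beta_3$ and one free scalar coupled to $f_{\mu\nu}$ therefore has an open set of stable histories that run from radiation domination to self-accelerated de Sitter space. The conclusion of \cite{CCP14} thus does not extend to $w_f=1$. In this case $c_s^2$ tends to zero from above as $a\to0$, whereas for $\kappa>0$ it is bounded away from zero.

\section{Conclusions}\label{sec-concl}

We have studied a scale-free theory of bigravity whose mass scalar has a logarithmic kinetic term in the sector without matter. Our results are the following:
\begin{itemize}
\item {\bf Strong coupling scales}: Around flat space, exchange of a canonical mass scalar makes the theory strongly coupled at the graviton mass, see \eqref{amp}. With the logarithmic kinetic term there are no interactions below $(\Phi^2\Mp)^{1/3}$.
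\item {\bf Cosmological perturbations}: The kinetic and gradient matrices of the scalar sector are given by \eqref{KGmat} for arbitrary $\beta_n$. In the $\beta_3\beta_4$ model stability reduces to the two inequalities \eqref{stab}, and the growth of structure is governed by \eqref{Geff}.
\item {\bf Dark energy}: For an open set of couplings and initial data, the universe evolves from radiation domination to self-acceleration with no ghost or gradient instability at any time. Neither the tuning nor the extra scale of \cite{CKN} is required, and neither is the cosmological constant or the conformal matter coupling of \cite{DMOW}.
\end{itemize}

These results have definite limits. The stability we prove is classical and linear, and concerns short wavelengths. Section \ref{sec-int} applies to couplings that admit a Minkowski vacuum, and we have not computed the strong coupling scale on the solutions of section \ref{sec-DE}. Since $m_T/H\to0$ in their far past, the effective theory may cease to be valid well before the Planck era. The value of $H_0$ is set by initial data and is not predicted. We have also set the vacuum energy of matter to zero and ignored loop corrections to the scaling symmetry.

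It remains to connect these solutions to inflation and to confront them with data. Local tests of gravity and gravitational Cherenkov bounds on subluminal modes \cite{DGMTT} will restrict $r_*$ and $\kappa$. A useful starting point is the relation $w_{\rm DE}=-c$ of the $\beta_3\beta_4$ model, which ties the dark energy equation of state to the speed of the second graviton.

\appendix

\section{Expansion of the potential}\label{app}

Here we derive \eqref{LV}. Let $\hat n,\hat a$ and $\hat N,\hat b$ be the full lapses and scale factors of $g$ and $f$ in \eqref{gauge}, and let hats on $X_j$ and $U_{g,f}$ denote evaluation on the full fields. The matrix $\sqrt{g^{-1}f}$ splits into a $(t,x)$ block and a transverse block proportional to the identity. For a $2\times2$ matrix, $({\rm tr}\sqrt M)^2={\rm tr}M+2\sqrt{\det M}$. This gives the exact expression
\begin{align}
-\LL_V={}&\hat X_0\,\hat n\hat a\,\big(\dot Y^0Y^1_x-Y^0_x\dot Y^1\big)+\hat X_2\,\hat N\hat b\nn\\
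&+\hat X_1\sqrt{\big(\hat n\hat b\,\dot Y^0+\hat N\hat a\,Y^1_x\big)^2-\big(\hat n\hat N\,Y^0_x+\hat a\hat b\,\dot Y^1\big)^2}\,.
\end{align}
The last bracket equals $Z_x$ at first order. To second order, therefore,
\be
\LL_V=\frac{X_1Z_x^2}{2b(1+c)}-I_1-I_2-I_3-I_4\,,
\ee
where
\begin{align}
I_1&=\hat N\hat U_f\,,& I_3&=\hat a\,\big(\hat N\hat X_1+\hat n\hat X_0\big)\pi_{xx}\,,\nn\\
I_2&=\hat n\hat U_g\,(1+\dot T)\,,& I_4&=aX_0\,\big(\dot T\pi_{xx}-T_x\dot\pi_x\big)\,.
\end{align}
The fields of the $g$ sector are evaluated at $Y(x)$. Recalling that $T$ counts as one derivative, the relevant first- and second-order variations are
\begin{align}
\delta_1a&=\dot aT-a\Psi_g\,,&\delta_2a&\simeq\tfrac12\ddot aT^2-a\big(T\dot\Psi_g+\pi_x\Psi_{g,x}\big)\,,\nn\\
\delta_1n&=A_g\,,&\delta_2n&\simeq T\dot A_g+\pi_xA_{g,x}\,.
\end{align}
Write $C\equiv NX_1+X_0$, with $N$ held fixed in partial derivatives. Then $\partial_bC=\Gamma$, and homogeneity gives $2C-a\,\partial_aC=b\Gamma$. The quadratic terms are
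\begin{align}
I_1+I_2&\simeq3C\,\delta_2a+\tfrac32\dot a^2T^2\partial_aC+U_g\,\delta_2n
+\dot T\big(U_gA_g+3X_0\,\delta_1a-3bX_1\Psi_f-\lambda U_g\delta\varphi\big)\,,\nn\\
I_3&\simeq\pi_{xx}\big[NaX_1A_f+aX_0A_g+\partial_a(aC)\,\delta_1a-ab\,\Gamma\Psi_f-\lambda aC\,\delta\varphi\big]\,,\nn\\
I_4&\simeq-T\pi_{xx}\,\frac{d}{dt}(aX_0)\,.
\end{align}
The terms containing $A_f$, $\Psi_f$ and $\delta\varphi$ can be read off directly. After integrating by parts, the remaining coefficients in $\sum_iI_i$ are
\begin{align}
T^2:&\quad\tfrac32\Big[C\ddot a+\dot a^2\partial_aC-\frac{d}{dt}(\dot aX_0)\Big]=\tfrac32N\big(X_1\ddot a+\dot aD\big)\,,\nn\\
T\pi_{xx}:&\quad\dot a\,\partial_a(aC)-\frac{d}{dt}(aX_0)=NE\,,\nn\\
A_g\pi_{xx}:&\quad aX_0-U_g=-bX_1\,,\nn\\
\Psi_g\dot T:&\quad3a(C-X_0)=3NaX_1\,,\nn\\
\Psi_g\pi_{xx}:&\quad3aC-a\,\partial_a(aC)=ab\,\Gamma\,,
\end{align}
while the terms in $A_g\dot T$ cancel. With $Na=cb$ this is \eqref{LV}.

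\end{document}
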